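\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Prop]{Example}
\newtheorem{Problem}[Prop]{\bf Problem}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\rk}{rk}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\bA{{\mathbf A}}
\def\bG{{\mathbf G}}
\def\bH{{\mathbf H}}
\def\bN{{\mathbf N}}
\def\bQ{{\mathbf Q}}
\def\bZ{{\mathbf Z}}
\def\EE{{\mathcal E}}
\def\UU{{\mathcal U}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\numberwithin{equation}{section}

\begin{document}

\title[Assouad-Nagata dimensions of solvable locally finite groups]{Assouad-Nagata dimensions of solvable locally finite groups and rational representations}
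\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higes constructed, for each $n$, a locally finite group with a proper left invariant metric of Assouad-Nagata dimension $n$. We consider two questions in which the group is prescribed:
\begin{enumerate}
\item Which dimensions do the proper left invariant metrics of a given infinite locally finite group have?
\item Can the Assouad-Nagata dimension of a given group be made finite and larger than its asymptotic dimension? (Problem 4.12 of \cite{Higes})
\end{enumerate}
We answer both for all countable virtually solvable groups. In the first, a finite value $n$ occurs if and only if an explicit quotient of the group ring has a representation on $\QQ^n$. The sets of finite values that arise are exactly the submonoids of $\NN$.

The second question has a negative answer in general. On a virtually solvable group of finite exponent, every proper left invariant metric has dimension zero or infinity.
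\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All proper left invariant metrics on a countable group $G$ have the same asymptotic dimension. The asymptotic Assouad-Nagata dimension, its linearly controlled version, depends on the metric. What is intrinsic to the group is the set
\[\Sigma(G)=\{\asdim_{AN}(G,d)\mid d\text{ is a proper left invariant metric on }G\}.\]
It is a subset of $\NN\cup\{\infty\}$, where $0\in\NN$. Its least element is $\asdim G$, by a result of Brodskiy, Dydak, Levin and Mitra \cite{BDLM}.

Brodskiy, Dydak and Lang \cite{BDL} asked whether $\Sigma(G)\subset\{0,\infty\}$ for every locally finite $G$. Higes \cite[Theorem 4.9]{Higes} disproved this by constructing, for each $n$, a direct sum of finite cyclic groups with $n\in\Sigma(G)$. Sledd \cite{Sledd} showed that one direct sum of cyclic groups of increasing orders realizes all values. He used it to build finitely generated groups whose two dimensions are finite and different. For prescribed groups, Higes proved that $\Sigma(G)\ne\{0\}$ if $G$ is infinite and locally finite \cite[Corollary 4.4]{Higes}, and that $\infty\in\Sigma(G)$ if the center of $G$ is not locally finite \cite{Higes2}. He asked whether $\Sigma(G)$ must contain a finite value above $\asdim G$ when the latter is finite \cite[Problem 4.12]{Higes}.

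These results construct particular metrics. To compute $\Sigma(G)$ one also needs an obstruction that applies to all metrics. Let $G$ be virtually solvable, and choose normal subgroups
\begin{equation}\label{Series}
G\ge G_0\ge G_1\ge\dots\ge G_\ell=1
\end{equation}
such that $G/G_0$ is finite and each $A_i=G_{i-1}/G_i$ is abelian. Let $R(G)$ be the ring of endomorphisms of $A_1\oplus\dots\oplus A_\ell$ generated by the conjugations by elements of $G$. Our main result, Theorem \ref{Main}, says that if $G$ is also infinite and locally finite, then
\[\Sigma(G)=\{n\mid \text{there is a unital ring homomorphism }R(G)\to M_n(\QQ)\}\cup\{\infty\}.\]
The value $n=0$ is always included. The formula has the following consequences.
\begin{itemize}
\item The theorem of Higes holds, for all $n$, on every countable abelian or nilpotent torsion group of infinite exponent.
\item The dichotomy proposed in \cite{BDL} is true for virtually solvable groups of finite exponent. So $\bigoplus_{\NN}\ZZ_2$ answers the problem of Higes negatively.
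\item Every submonoid of $\NN$ is the set of finite values for some $G$. For instance, $(\QQ/\ZZ)^2\rtimes\ZZ_3$ has metrics of every even dimension and of no odd one.
\end{itemize}
Corollary \ref{Countable} settles the problem of Higes for all countable virtually solvable groups. We have not been able to remove solvability from the statement about finite exponent, and we leave that as a problem.

Sections \ref{Ultra}, \ref{Abelian} and \ref{Solvable} develop the obstruction. Along a sequence of scales, each abelian factor determines a vector space. If the Assouad-Nagata dimension is finite, then along a suitable sequence it is the sum of the dimensions of these spaces. Section \ref{LocallyFinite} constructs the metrics.

Several ideas are borrowed. The use of ultraproducts, and of subgroups generated by small subgroups, follows the work on approximate groups in \cite{BGT}. Homological bounds for asymptotic dimension are classical (see \cite{Dran}), and Lemma \ref{Additive} adapts Stammbach's computation for solvable groups \cite{Stammbach}. The set-theoretic step of Lemma \ref{Sumset} is an instance of Frankl's shifting and lattice walk method for shadows \cite{Frankl1,Frankl2}, and we claim no novelty for that step. Placing finite approximations of a torus at widely separated scales is the idea of \cite{BDLM} and \cite{Higes}.

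\section{Ultraproducts and homology}\label{Ultra}

An {\it $r$-chain} in a pseudometric space is a finite sequence with consecutive distances at most $r$. An {\it $(n,r,R)$-coloring} is a coloring with $n+1$ colors in which every monochromatic $r$-chain has diameter at most $R$. Thus $\asdim X\le n$ if such a coloring exists for every $r$ and some $R=R(r)$. We have $\asdim_{AN}X\le n$ if one can take $R=Cr$ for all $r\ge1$, or equivalently for all large $r$. A left invariant pseudometric is described by its pseudonorm $\|g\|=d(1,g)$, and we write $B_r=\{g\mid\|g\|\le r\}$.

We use the following known results. The first three are from \cite[Proposition 4.7, Theorems 4.9 and 2.5, Proposition 6.6]{BDLM}, and the last is from \cite{DH}.

\begin{Thm}\label{Known}
\begin{enumerate}
\item Let $X\to Y$ be Lipschitz and $\asdim Y\le b$. Suppose that for all $r,t$ there is $R$ such that the preimage of each set of diameter at most $t$ has an $(a,r,R)$-coloring. Then $\asdim X\le a+b$.
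\item $\asdim_{AN}(X\times Y)\le\asdim_{AN}X+\asdim_{AN}Y$. The constant $C$ of the product depends only on the dimensions and constants of the factors.
\item $\asdim G\in\Sigma(G)$ for every countable group $G$.
\item Every asymptotic cone of $X$ has covering dimension at most $\asdim_{AN}X$.
\end{enumerate}
\end{Thm}

We apply (4) as follows. Suppose that $s_j\to\infty$ and that subsets of $(X,d/s_j)$ converge in the Gromov-Hausdorff sense to a compact space $T$. Then $T$ embeds in an asymptotic cone, so $\asdim_{AN}X\ge\dim T$.

\begin{Lem}\label{Torus}
For each $d$ there is $\delta>0$ with the following property. If a subgroup $\Lambda\le\RR^d$ has no nonzero vector of Euclidean length less than $1$, then $\RR^d$ has a $\Lambda$-invariant $(d,\delta,1/\delta)$-coloring. In particular, each flat $d$-torus has $(d,s,Cs)$-colorings for some $C$ and all $s>0$.
\end{Lem}
\begin{proof}
Adding an orthonormal basis of $\Lambda^\perp$, we may assume that $\Lambda$ has full rank. By Hermite reduction it has a basis with $\prod|\lambda_i|\le c_d\det\Lambda$. The matrix with columns $\lambda_i/\fl{|\lambda_i|}$ and its inverse are bounded in terms of $d$, and these columns generate a lattice containing $\Lambda$. So one $\ZZ^d$-periodic coloring suffices. It is provided by the sets
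\[\tfrac{i}{d+1}(1,\dots,1)+\ZZ^d+[\eta,1-\eta]^d,\qquad 0\le i\le d,\quad\eta=\tfrac1{2d+2},\]
which cover $\RR^d$. The last assertion follows by rescaling.
\end{proof}

Fix a nonprincipal ultrafilter $\omega$ on the positive integers. A set or map is {\it internal} if it is an ultraproduct of sets or maps, and a set is {\it hyperfinite} if it is an ultraproduct of finite sets. We write ${}^*X$ for the ultrapower of $X$ and put $\KK={}^*\RR$. Ordinary theorems apply to internal objects coordinatewise. Chains, paths, generated subgroups and convex hulls in internal objects are also taken coordinatewise. Radii and dimensions are ordinary integers.

We use countable saturation in the following form: {\it an internal set covered by countably many internal sets is covered by finitely many of them.}

\begin{Def}
An {\it ultragroup} is an ultraproduct $\bG$ of countable amenable groups with pseudonorms, such that every ball $B_r$, $r\in\NN$, is hyperfinite. Its bounded part is the subgroup $\bG^b=\bigcup_{r\in\NN}B_r$. We write $\udim\bG\le n$ if for each $r\in\NN$ there are $R\in\NN$ and an internal $(n,r,R)$-coloring of $\bG$.
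\end{Def}

By saturation, every internal subset of $\bG^b$ lies in a ball. Internal subgroups carry the restricted pseudonorm, so their dimension is at most that of $\bG$. A quotient by an internal normal subgroup $\bN$ carries $\|g\bN\|=\inf_{x\in\bN}\|gx\|$. Its balls are the images of those of $\bG$.

\begin{Lem}\label{Hurewicz}
$\udim\bG\le\udim\bN+\udim\bG/\bN$.
\end{Lem}
\begin{proof}
Suppose that the terms on the right are finite, equal to $a$ and $b$. Let $D(r)\ge r$ be a common diameter bound for their colorings at scale $r$. For the $k$th coordinate groups $N^k\le G^k$, let $r_k\le k$ be maximal such that $N^k$ and $G^k/N^k$ have these colorings at the scales $1,\dots,r_k$. Then $\lim_\omega r_k=\infty$.

Truncate the pseudometrics of $G^k$ and $G^k/N^k$ at $r_k$. The bound $D$ now works at all scales. Form the two disjoint unions over $k$, putting distance $k+k'$ between different pieces. The projection between them satisfies Theorem \ref{Known}(1). Indeed, the preimage of a set of diameter at most $t$ either has diameter at most $2t$ or lies within $t+1$ of a left coset of some $N^k$.

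So for each $r$ all the truncated $G^k$ have $(a+b,r,R)$-colorings with the same $R$. When $r_k>R$, these are also such colorings for the original pseudometric.
\end{proof}

For lower bounds we need group homology with hyperfinite chains. A {\it $\bG$-module} is a direct limit $M$ of internal $\KK$-spaces $M_0\to M_1\to\cdots$ along internal linear maps, together with a linear action of $\bG^b$. We require the action on each $B_r\times M_r$ to come from an internal family of linear maps $M_r\to M_{r'}$. Morphisms must likewise come from an internal linear map on each $M_r$.

By saturation, an internal family in $M_r$ whose members all vanish in $M$ vanishes at one finite stage. An internal family whose members all lift along a morphism has an internal lift at one finite stage. Hence kernels and cokernels of morphisms are modules, and the functors
\[C_p(\bG;M)=\varinjlim_r\ \KK[B_r^p]\otimes M_r\]
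are exact. Here $\KK[X]\otimes M_r$ means the space of internal functions $X\to M_r$.

We regard a chain as a hyperfinite sum of terms $(g_0,\dots,g_p)\otimes m$. Each term is taken modulo the diagonal action of $\bG^b$, so it can be normalized to have $g_0=1$. The usual simplicial boundary defines $H_p(\bG;M)$. Short exact sequences of modules give long exact sequences in homology.

\begin{Lem}\label{Vanishing}
If $\udim\bG\le n$, then $H_p(\bG;M)=0$ for all $p>n$ and all $\bG$-modules $M$.
\end{Lem}
\begin{proof}
Consider a $p$-cycle whose tuples have diameter at most $r$, and take an $(n,r,R)$-coloring. Work first in one coordinate group, with real coefficients. Let $c$ send each point to a chosen representative of its monochromatic $r$-component. Let $\psi$ be the chain map that applies $c$ to a tuple and then antisymmetrizes. A tuple of diameter at most $r$ has at most $n+1$ different images under $c$. So $\psi$ kills such tuples in degree $p$.

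The prism operator for $c$ and the natural homotopy between the identity and antisymmetrization give $h$ with $\partial h+h\partial=1-\psi$. The coefficients of $h(\sigma)$ are bounded in terms of the degree, and its vertices lie within $R$ of $\sigma$. We can therefore average the coefficients of $g^{-1}hg$ against a right invariant mean. The resulting $\bar h$ is equivariant, obeys the same support bound, and satisfies $\partial\bar h+\bar h\partial=1$ on tuples of diameter at most $r$ in degree $p$.

The ultraproduct of these operators acts on chains with coefficients in $M$. It shows that the given cycle is a boundary.
\end{proof}

\begin{Lem}\label{Spectral}
Let $\bQ=\bG/\bN$ and let $M$ be a $\bQ$-module. There is a first quadrant spectral sequence
\[E^2_{pq}=H_p(\bQ;H_q(\bN;M))\Longrightarrow H_{p+q}(\bG;M),\]
where the action on $H_q(\bN;M)$ comes from conjugation and the action on $M$.
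\end{Lem}
\begin{proof}
We check that the usual proof only involves internal maps taking balls into balls. Let $X_q$ be defined like $C_q(\bG;M)$, but with terms taken only modulo $\bN^b$. Then $X_*$ is a complex of $\bQ$-modules.

Recording the image of $g_0$ in $\bQ$ identifies $X_q$ with the module of hyperfinite sums of terms $y\otimes z$, where $y\in\bQ^b$ and $z\in C_q(\bG;M)$, and $\bQ^b$ acts on $y$ alone. The contraction of the bar resolution, which inserts the vertex $1$, shows that $H_p(\bQ;X_q)$ is $C_q(\bG;M)$ for $p=0$ and zero otherwise. So the double complex $C_p(\bQ;X_q)$ has total homology $H_*(\bG;M)$.

Choose an internal section $\sigma:\bQ\to\bG$ with $\sigma(1)=1$ and $\|\sigma(y)\|\le\|y\|+1$. The retraction $g\mapsto g\sigma(g\bN)^{-1}$ onto $\bN$ is $\bN$-equivariant and takes balls into balls. Its prism operator shows that $H_q(X_*)=H_q(\bN;M)$. Another prism operator joins left translation by $g\in\bG^b$ to conjugation by $g$. The second filtration of the double complex now gives the result.
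\end{proof}

\section{Abelian groups and sumsets}\label{Abelian}

In this section we attach a vector space to an abelian ultragroup and use it to bound the dimension from above. The ultragroup will be a quotient of a subgroup of a finite-dimensional one. We do not know in advance that such a quotient has finite dimension, so we first isolate a property that it does inherit.

\begin{Lem}\label{Levels}
Let $\pi$ be a group homomorphism and let $E,B$ be finite sets with $|EB|<2|E|$. Then $|E'\pi(B)|<2|E'|$ for some $E'\subset\pi(E)$.
\end{Lem}
\begin{proof}
Let $E_j$ be the set of points with at least $j$ preimages in $E$. Each point of $E_j\pi(B)$ has at least $j$ preimages in $EB$. Hence $\sum_{j\ge1}|E_j\pi(B)|\le|EB|<2\sum_{j\ge1}|E_j|$.
\end{proof}

Call an ultragroup {\it F\o lner} if for every $r$ there is an internal subset $E$ of its bounded part with $|EB_r|<2|E|$.

\begin{Lem}\label{Folner}
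If $\udim\bG<\infty$, then every quotient $\bH/\bN$ of an internal subgroup $\bH\le\bG$ is F\o lner.
\end{Lem}
\begin{proof}
By Lemma \ref{Levels} it suffices to treat $\bH$. Let $n=\udim\bH$, choose $m$ with $2^m\ge2(n+1)$, and take an $(n,2mr,R)$-coloring. Amenability gives a hyperfinite set $\Phi$ with $|\Phi B_{mr}|<2|\Phi|$.

Split $\Phi$ into monochromatic $2mr$-components $U$. The sets $UB_{mr}$ of one color are disjoint, so $\sum|UB_{mr}|<2(n+1)\sum|U|$. Some $U$ therefore has $|U(B_r)^m|<2^m|U|$, and then some $E=U(B_r)^j$ with $j<m$ has $|EB_r|<2|E|$. A left translate of $E$ lies in a ball.
\end{proof}

The next lemma is the source of the dichotomy for groups of finite exponent. What matters is that the conclusion does not depend on the number of subgroups. We write $6U$ for the sixfold sumset.

\begin{Lem}\label{Sumset}
Let $H_1,\dots,H_L$ be finite subgroups of an abelian group. Let $E\subset U$ be finite sets with $E+H_j\subset U$ for all $j$ and $|U|<2|E|$. Then
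\[H_1+\dots+H_L\subset 6U-6U.\]
\end{Lem}
\begin{proof}
The inequality $|U|<2|E|$ holds within some coset of $\sum H_j$. Restrict to that coset, translate, and pull back to $H=\prod H_j$. We may thus assume that $U\subset H$, and it suffices to prove $6U=H$.

{\it Reduction to families of sets.} Identify the set $H_j$ with $\{0,\dots,h_j-1\}$. Let the compression $C_j$ replace the intersection of a set with each line in direction $j$ by an initial segment of the same size. It preserves cardinalities.

It also preserves the property that all coordinate lines meeting $E$ lie in $U$. This is clear in direction $j$. For $i\ne j$, a $j$-fiber of $E$ is contained in each $j$-fiber of $U$ obtained by changing the $i$th coordinate, and such inclusions survive compression.

Put $E'=C_1\cdots C_LE$ and $U'=C_1\cdots C_LU$. Undoing $C_1$, then $C_2$, and so on shows the following. If $x\in U'$, then $U$ contains the branches of a tree in which each prefix of length $j-1$ has $x_j+1$ extensions of length $j$.

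Choose $a_j\in\{0,\dots,h_j-1\}$ independently and uniformly. For $J\subset[L]=\{1,\dots,L\}$, let the $j$th coordinate of $x(J)$ be the larger of $a_j$ and $h_j-1-a_j$ if $j\in J$, and the smaller otherwise. When $J$ is also uniform, $x(J)$ is uniform on $H$. So for some choice of the $a_j$, the families
\[\EE=\{J\mid x(J)\in E'\}\subset\UU=\{J\mid x(J)\in U'\}\]
satisfy $|\UU|<2|\EE|$. Adding one element to a member of $\EE$ gives a member of $\UU$.

Suppose that three members of $\UU$, not necessarily distinct, cover $[L]$. Take two copies of each of the three corresponding trees. At every level $j$, two of these six trees offer more than $h_j/2$ choices. Two subsets of $H_j$ of that size have sumset $H_j$. We can therefore choose six branches level by level with any prescribed sum, and $6U=H$.

{\it Three members cover.} Suppose they do not. For $i<j$, the shift $S_{ij}$ replaces $i$ by $j$ in each member of a family that contains $i$ but not $j$, unless the new set is already present. Shifts preserve cardinalities, inclusions of families, and the absence of three covering members. Also, the upper shadow of $S_{ij}\EE$ lies in the shift of the upper shadow of $\EE$. These are the standard properties of shifting \cite{Frankl1}, stated for complements. Shifting both families, we may assume that $\UU$ is invariant under all $S_{ij}$.

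Put $w_J(t)=t-3|J\cap[t]|$ for $0\le t\le L$, and $m(J)=\max_t w_J(t)$. If $m(J)=0$, then the $i$th element of $J$ is at most $3i-2$ for all $i\le\lceil L/3\rceil$. Moving elements to the right then produces a superset of any given residue class modulo $3$ in $[L]$. Hence $m(J)\ge1$ for every $J\in\UU$.

Let $J\in\EE$, and let $c\in\{m(J)-1,m(J)\}$ be positive. Let $t$ be the first time that $w_J=c$. Then $t\notin J$, and $J'=J\cup\{t\}$ belongs to $\UU$. Before time $t$ we have $w_{J'}\le c-1$, with equality at $t-1$. From time $t$ on we have $w_{J'}\le m(J)-3<c-1$. So $m(J')=c-1$, and $t-1$ is the last time this maximum is attained. In particular $J'$ determines $J$ and $c$.

Taking $c=m(J)$ shows that $m(J)\ge2$, so both values of $c$ are available. This gives $|\UU|\ge2|\EE|$, a contradiction.
\end{proof}

Let $\bA$ be an abelian ultragroup, and write $x\approx y$ if $x-y\in\bA^b$. On the $\KK$-space of ordinary finite formal sums $\sum w_ae_a$, with $a\in\bA^b$, consider the additive map
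\[\sum w_ae_a\longmapsto\sum\fl{w_a}a\in\bA/\bA^b.\]

\begin{Def}
Let $V(\bA)$ be the quotient of this space by the largest $\KK$-subspace contained in the kernel of the map. Let $\chi(a)$ be the class of $e_a$. The {\it rank} of $\bA$ is $\rk\bA=\dim_\KK V(\bA)$.
\end{Def}

The map $\chi:\bA^b\to V(\bA)$ is additive and its image spans $V(\bA)$. Internal automorphisms of $\bA$ that preserve $\bA^b$ act linearly on $V(\bA)$, and $\chi$ is equivariant.

Given $a_1,\dots,a_d\in\bA^b$, put
\[f(v)=\sum\fl{v_i}a_i\qquad(v\in\KK^d).\]
Then $f(v+w)\approx f(v)+f(w)$. The vectors $\chi(a_i)$ are independent exactly when no line through $0$ is mapped by $f$ into $\bA^b$. If they form a basis, we use it to identify $V(\bA)$ with $\KK^d$. In that case $v=\chi(g)$ is the unique vector satisfying
\begin{equation}\label{Line}
f(\lambda v)\approx\fl{\lambda}g\qquad\text{for all }\lambda\in\KK.
\end{equation}

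\begin{Prop}\label{Structure}
Suppose that $\chi(a_1),\dots,\chi(a_d)$ is a basis of $V(\bA)$. Then:
\begin{enumerate}
\item $\chi$ is internal on each ball and takes values in ${}^*\QQ^d$.
\item $\chi$ induces an isomorphism $H_1(\bA;\KK)\to V(\bA)$, and there is a natural embedding $\bigwedge^dV(\bA)\to H_d(\bA;\KK)$.
\item If $\bA$ is F\o lner, then $\udim\bA\le d$.
\end{enumerate}
\end{Prop}
\begin{proof}
Fix $r$ so large that $B_r$ contains all the $a_i$.

(1) By saturation, the norm of the error in \eqref{Line} is bounded independently of $\lambda$. For each $K\in\NN$, the set of $g\in B_r$ for which some $v$ has error at most $K$ for all $\lambda$ is internal. These sets cover $B_r$, so one of them equals $B_r$. Since $v$ is unique, $\chi|_{B_r}$ is internal.

Let $g\in B_r$ and $v=\chi(g)$. Choose a lattice path $(m_j,x_j)_{j\in{}^*\NN}$ in ${}^*\ZZ\times{}^*\ZZ^d$ that starts at $0$, stays within sup distance $1$ of the ray through $(1,-v)$, and has $m_j\to\infty$. By \eqref{Line} and saturation, all the elements
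\[b_j=m_jg+f(x_j)\]
lie in a ball $B_K$, with $K$ depending only on $r$. Consecutive ones differ by $\pm g$ or $\pm a_i$. Internal induction gives
\begin{equation}\label{Path}
\chi(b_j)=m_jv+x_j.
\end{equation}
As $B_K$ is hyperfinite, we have $b_j=b_{j'}$ for some indices with $m_j\ne m_{j'}$. Then $v=(x_j-x_{j'})/(m_{j'}-m_j)\in{}^*\QQ^d$.

(2) Write $[a]\in H_1$ for the class of the tuple $(0,a)$. Summing the relations $[a+b]=[a]+[b]$ along the path from $j$ to $j'$ gives $[g]=\sum v_i[a_i]$. The $2$-chains involved lie in a fixed ball and can be chosen internally for $g\in B_r$. So the classes $[a_i]$ span $H_1$. By (1), $\chi$ induces a linear map on $H_1$, and it sends them to a basis.

The shuffle product gives a natural map $\bigwedge^dH_1\to H_d$. In bar notation it sends $[a_1]\wedge\dots\wedge[a_d]$ to the class of $\sum_\tau\operatorname{sgn}(\tau)[a_{\tau(1)}|\cdots|a_{\tau(d)}]$. The cocycle $[g_1|\cdots|g_d]\mapsto\prod_i\chi(g_i)_i$ is internal on balls and takes the value $1$ on this cycle. So the map is injective.

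(3) Work in the internal group $\bA\times\KK^d$. For $g\in\bA^b$ put $\hat g=(g,\chi(g))$. Let $P$ be the internal subgroup generated by $\hat B_r$. We first prove that
\begin{equation}\label{Trap}
a\approx f(v)\qquad\text{for every }(a,v)\in P.
\end{equation}

Let $\pi$ be the quotient map by the subgroup $\{(f(x),x)\mid x\in{}^*\ZZ^d\}$. For $g\in B_r$, equation \eqref{Path} gives $m_j\pi(\hat g)=\pi(\hat b_j)$. So the cyclic group generated by $\pi(\hat g)$ is hyperfinite and lies in $\pi(\hat B_K)$.

Choose $E\subset B_R$ with $|E+B_K|<2|E|$. Then $|\hat E+\hat B_K|<2|\hat E|$. Lemma \ref{Levels} gives $E'\subset\pi(\hat E)$ such that $U=E'+\pi(\hat B_K)$ has $|U|<2|E'|$. Applying Lemma \ref{Sumset} to the cyclic groups above, we obtain
\[\pi(P)\subset\pi(\hat B_{12(R+K)}).\]
So each $(a,v)\in P$ has the form $(f(x)+b,\ x+\chi(b))$ with $b\in\bA^b$. Since $f(\chi(b))\approx b\approx0$, this proves \eqref{Trap}.

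If $d=0$, then the internal subgroup $\langle B_r\rangle$ lies in a ball, and one color suffices. Otherwise let $\Omega$ be the convex hull of $\chi(B_r)$, a symmetric convex body. By Carath\'eodory's theorem and \eqref{Line},
\begin{equation}\label{Body}
f(c\Omega)\subset\bA^b\qquad\text{for all }c\in\NN.
\end{equation}
Let $\Lambda=\{v\mid(0,v)\in P\}$. If $v\in\Lambda\cap c\Omega$, then \eqref{Trap} and \eqref{Body} give
\[f(\lambda v)\approx f(\fl{\lambda}v)+f((\lambda-\fl{\lambda})v)\approx0\]
for every $\lambda$, so $v=0$.

By John's theorem, choose a Euclidean norm for which $\Omega$ lies between the balls of radii $\delta/\sqrt d$ and $\delta$, with $\delta$ as in Lemma \ref{Torus}. That lemma gives a $\Lambda$-invariant $(d,\delta,1/\delta)$-coloring of $\KK^d$. Give $a\in\langle B_r\rangle$ the color of any $v$ with $(a,v)\in P$.

A monochromatic $r$-chain $y_j$ lifts to points $(y_j,v_j)\in P$ with $v_{j+1}-v_j\in\Omega$. Hence $v_j-v_0\in c\Omega$, with $c$ depending only on $d$, and $y_j-y_0\approx f(v_j-v_0)\approx0$. The bounds in \eqref{Trap} and \eqref{Body} are uniform by saturation, so these chains have uniformly bounded diameter. Finally, translate the coloring to the other cosets of $\langle B_r\rangle$.
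\end{proof}

\section{Solvable groups and rank}\label{Solvable}

Throughout this section $\bG$ is an ultragroup with internal normal subgroups $\bG\ge\bG_0\ge\dots\ge\bG_\ell=1$. We assume that $\bG/\bG_0$ is finite in the ordinary sense and that each $\bA_i=\bG_{i-1}/\bG_i$ is abelian. The aim is to express $\udim\bG$ through the ranks of the $\bA_i$.

\begin{Lem}\label{Additive}
If $\udim\bA_i\le\rk\bA_i<\infty$ for all $i$, then $\udim\bG=\sum_i\rk\bA_i$.
\end{Lem}
\begin{proof}
Let $h$ be the sum of the ranks. A finite group has $\udim$ zero, so Lemma \ref{Hurewicz} gives $\udim\bG\le h$. By Lemma \ref{Vanishing}, it remains to find a one-dimensional module $M$ with $H_h(\bG;M)\ne0$. We use induction on $\ell$. For $\ell=0$ the trivial module works.

Put $\bA=\bA_\ell$, $d=\rk\bA$ and $\bQ=\bG/\bA$. By induction $\udim\bQ=h-d$, and $H_{h-d}(\bQ;M')\ne0$ for some one-dimensional $M'$. By Proposition \ref{Structure}(1), the determinant of conjugation on $V(\bA)$ is internal on balls. So $D=\bigwedge^dV(\bA)$ is a $\bQ$-module. Put $M=M'\otimes D^{-1}$. Proposition \ref{Structure}(2) gives an embedding of modules $M'\to H_d(\bA;M)$.

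In the spectral sequence of Lemma \ref{Spectral}, the terms with $p>h-d$ or $q>d$ vanish by Lemma \ref{Vanishing}. Hence
\[H_h(\bG;M)\cong H_{h-d}(\bQ;H_d(\bA;M)).\]
The right side contains $H_{h-d}(\bQ;M')$, because $H_{h-d+1}(\bQ;\,\cdot\,)$ vanishes on the cokernel of the embedding.
\end{proof}

To show that the ranks are finite we need an elementary fact about connected balls.

\begin{Lem}\label{Convex}
Let $|\cdot|$ be a pseudonorm on $\ZZ^d$. Suppose that its ball $C$ of radius $r$ contains the standard basis and is connected by lattice paths. Then $|\fl v|\le d(d+4)r$ for every $v$ in the convex hull of $C$.
\end{Lem}
\begin{proof}
Replace $C$ by a finite connected subset that contains $0$ and the standard basis and has $v$ in its convex hull. Choose $v_1,\dots,v_d\in C$ with determinant of maximal absolute value. In this basis, all points of the convex hull have coordinates in $[-1,1]$.

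Join $0$ to $v_i$ by a path $\gamma_i:[0,1]\to\RR^d$ along lattice edges of $C$. The map $(t_i)\mapsto\sum\gamma_i(t_i)$ induces a map $(\RR/\ZZ)^d\to\RR^d/\sum\ZZ v_i$. It is homotopic to a homeomorphism, and therefore onto. Thus $v=\sum\gamma_i(t_i)+\sum m_iv_i$ with integers $|m_i|\le d+1$.

Rounding $v$ down, and each $\gamma_i(t_i)$ to a vertex, causes an error of $\ell^1$-norm at most $2d$. So $\fl v$ is a sum of at most $d+d(d+1)+2d$ elements of $\pm C$.
\end{proof}

\begin{Thm}\label{Formula}
If $\udim\bG<\infty$, then $\udim\bG=\sum_i\rk\bA_i$.
\end{Thm}
\begin{proof}
By Lemma \ref{Folner}, Proposition \ref{Structure}(3) and Lemma \ref{Additive}, the formula holds whenever the dimension and all the ranks are finite. So let $n=\udim\bG$, and assume that $\rk\bA_j<\infty$ for $j>i$. We show that $\rk\bA_i\le n$. Descending induction on $i$ then finishes the proof.

Let $\chi(a_1),\dots,\chi(a_d)$ be independent in $V(\bA_i)$, and let $f$ be the associated map. On $\bZ={}^*\ZZ^d$ define
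\[|x|=\inf_\gamma\ \max_{y\in\gamma}\|f(y)\|,\]
where $\gamma$ runs over the lattice paths from $0$ to $x$. This version of the Mazurkiewicz metric is a pseudonorm with $|x|\ge\|f(x)\|$. Bounded infima are attained, because the balls of $\bA_i$ are hyperfinite. Hence the balls of $\bZ$ are connected.

These balls are also hyperfinite. Otherwise the convex hull of a large one would contain a line through $0$. By Lemma \ref{Convex}, $f$ would map that line into $\bA_i^b$, contrary to independence.

So $\bZ$ is an ultragroup, and its rank is $d$. Indeed, the standard basis is independent in $V(\bZ)$ because $|x|\ge\|f(x)\|$. It spans because, for $x\in\bZ^b$, the element $\fl{\lambda x}-\fl\lambda x=\fl{(\lambda-\fl\lambda)x}$ lies in $\bZ^b$ by Lemma \ref{Convex}.

Now consider the ultragroup
\[\bH=\{(g,x)\in\bG_{i-1}\times\bZ\mid g\bG_i=f(x)\},\qquad\|(g,x)\|=\max\{\|g\|,|x|\}.\]
It has a normal series with factors $\bZ,\bA_{i+1},\dots,\bA_\ell$, each with its given pseudonorm. All these factors have finite rank.

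Pull back an $(n,r,R)$-coloring of $\bG$ to $\bH$. Along a monochromatic $r$-chain $(g_j,x_j)$ we have $\|f(x_j-x_0)\|\le\|g_0^{-1}g_j\|\le R$. Concatenating paths that witness $|x_{j+1}-x_j|\le r$ gives $|x_j-x_0|\le R+r$. Thus $\udim\bH\le n$. The formula therefore applies to $\bH$, and it gives $d\le n$.
\end{proof}

\section{Locally finite groups and prescribed Assouad-Nagata dimension}\label{LocallyFinite}

Let $G$ be a countably infinite, locally finite, virtually solvable group, with a series \eqref{Series}. Let $I_i$ be the annihilator of $A_i$ in $\ZZ G$, so that $R(G)=\ZZ G/\bigcap I_i$. We first turn representations of $R(G)$ into actions of finite subgroups on a torus.

By Minkowski's bound on the orders of finite subgroups of $GL_n(\QQ)$, the group $G$ acts on any finite-dimensional rational representation $W$ through a finite group. So it preserves a lattice $\Lambda\subset W$ and an inner product that is integral on $\Lambda$. It then acts by isometric automorphisms on the flat torus $T_W=(W\otimes\RR)/\Lambda$. A {\it cocycle} on a subgroup of $G$ is a map $b$ to $T_W$ with $b(gh)=b(g)+gb(h)$.

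\begin{Lem}\label{Cocycle}
Let $W$ be a finite-dimensional irreducible rational representation of $G$ with $I_iW=0$. For every finite $F\le G$ and every $\epsilon>0$, there is a cocycle $b:FG_{i-1}\to T_W$ that vanishes on $F$ and maps $G_{i-1}$ onto an $\epsilon$-dense set.
\end{Lem}
\begin{proof}
We may enlarge $F$, so assume that it acts irreducibly on $W$. Choose $0\ne l\in\Lambda$ and put $\alpha=\sum_{g\in F}\langle gl,l\rangle g^{-1}$. Then $\langle\alpha l,l\rangle=\sum\langle gl,l\rangle^2>0$, so no nonzero multiple of $\alpha$ lies in $I_i$. Hence the torsion group $\alpha A_i$ has elements $\alpha a$ of arbitrarily large order.

Take a character $\xi:A_i\to\RR/\ZZ$ that is injective on $\langle\alpha a\rangle$, and define
\[\phi:A_i\to T_W,\qquad\phi(x)=|F|\sum_{g\in F}\xi(g^{-1}x)\,gl.\]
This homomorphism is $F$-equivariant and kills the image of $F\cap G_{i-1}$. Since $\langle\phi(a),l\rangle=|F|\xi(\alpha a)$, its image contains an $F$-invariant finite subgroup whose order is as large as we wish.

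Such subgroups are $\epsilon$-dense once their order is large enough. Indeed, finite subgroups of orders tending to infinity contain nonzero elements tending to $0$. So any Hausdorff limit of them is a closed invariant subgroup of positive dimension. Its identity component corresponds to an invariant subspace of $W$, and hence is $T_W$.

The group $G_{i-1}$ acts trivially on $A_i$, and therefore on $W$. So $b(xg)=\phi(xG_i)$, for $x\in G_{i-1}$ and $g\in F$, is a well-defined cocycle with the required properties.
\end{proof}

\begin{Lem}\label{Action}
Suppose that $R(G)$ acts unitally on $\QQ^n$. Then there is a flat $n$-torus $T$ with the following property. For every finite $F\le G$ and $\epsilon>0$, some finite subgroup $H\ge F$ acts isometrically on $T$ so that $F$ fixes $0$ and the orbit $H0$ is $\epsilon$-dense.
\end{Lem}
\begin{proof}
Write $\QQ^n=W_1\oplus\dots\oplus W_c$ with irreducible summands, and put $T=\prod T_{W_j}$. The product $I_1\cdots I_\ell$ kills $W_j$, and each $I_iW_j$ is $0$ or $W_j$. So some $I_{i(j)}$ kills $W_j$. Order the summands so that $i(1)\le\dots\le i(c)$.

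Put $F_0=F$. Given $F_{j-1}$, Lemma \ref{Cocycle} provides a cocycle $b_j:F_{j-1}G_{i(j)-1}\to T_{W_j}$ that vanishes on $F_{j-1}$, and a finite subgroup $F_j\ge F_{j-1}$ of its domain such that $b_j(F_j)$ is $\epsilon/c$-dense. The domains decrease with $j$, so all of them contain $H=F_c$.

Let $H$ act on $T$ by $x\mapsto hx+(b_1(h),\dots,b_c(h))$. For $h_j\in F_j$ we have
\[b_j(h_c\cdots h_1)=b_j(h_c\cdots h_{j+1})+h_c\cdots h_{j+1}b_j(h_j).\]
So we can approximate any point of $T$ by choosing $h_c,\dots,h_1$ in this order.
\end{proof}

\begin{Thm}\label{Main}
Let $G$ be a countably infinite, locally finite, virtually solvable group, and let $n\in\NN$. The following are equivalent:
\begin{enumerate}
\item $G$ has a proper left invariant metric $d$ with $\asdim_{AN}(G,d)=n$.
\item There is a unital ring homomorphism $R(G)\to M_n(\QQ)$.
\end{enumerate}
Moreover $\infty\in\Sigma(G)$.
\end{Thm}
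\begin{proof}
$(1)\Rightarrow(2)$. We may assume $n\ge1$. For each $k$ choose $s_k\ge1$ such that $G$ has no $(n-1,s_k,ks_k)$-coloring. The ultraproduct $\bG$ of the groups $(G,d/s_k)$ has $\udim\bG=n$. The series \eqref{Series} induces a series of $\bG$ whose factors $\bA_i$ are ultrapowers of the $A_i$. By Theorem \ref{Formula}, $\sum\rk\bA_i=n$.

The diagonal copy of $G$ lies in $\bG^b$, so it acts on $V(\bA_i)$. The ideal $I_i$ acts as zero, since $\alpha\chi(a)=\chi(\alpha a)$. The ${}^*\QQ$-span of the image of $\chi$ is invariant, and it has dimension $\rk\bA_i$ by Proposition \ref{Structure}(1). Taking the direct sum over $i$ gives a unital homomorphism $R(G)\to M_n({}^*\QQ)$.

Exhaust $G$ by finite subgroups $F_1\le F_2\le\cdots$. The additive group $J_j=\ZZ F_j\cap\bigcap I_i$ is finitely generated. Passing to a suitable coordinate of the ultrapower, we obtain a representation of $F_j$ on $\QQ^n$ that kills $J_j$. Each $F_j$ has finitely many such representations up to isomorphism. By K\"onig's lemma we can choose their isomorphism classes compatibly with restriction. After successive conjugations the representations extend one another, and their union proves (2).

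$(2)\Rightarrow(1)$. Take $T$ from Lemma \ref{Action}, rescaled to have diameter at most $1$. Choose finite subgroups $1=H_0\le H_1\le\cdots$ exhausting $G$, with isometric actions on $T$ such that, in the action of $H_j$, the subgroup $H_{j-1}$ fixes $0$ and $H_j0$ is $1/j$-dense.

Let $\nu_j(g)=d_T(g0,0)$ for $g\in H_j$, and $\nu_j(g)=1$ otherwise. This is a pseudonorm on $G$, and it vanishes on $H_{j-1}$. Put $t_j=(j+1)!$ and
\[\|g\|=\max_{j\ge0}t_j\nu_j(g).\]
Elements with $\|g\|<t_j$ lie in $H_j$, so this is a proper norm. On $H_j$ we have
\begin{equation}\label{Compare}
t_j\nu_j(g)\le\|g\|\le\max\{t_j\nu_j(g),t_{j-1}\}.
\end{equation}
Thus $(H_j,d/t_j)$ converges to $T$, and $\asdim_{AN}(G,d)\ge n$.

For the upper bound let $t_{j-1}\le s<t_j$. Every $s$-chain stays in one left coset of $H_j$. Take an $(n,s/t_j,Cs/t_j)$-coloring of $T$ from Lemma \ref{Torus}, with $C\ge1$. Pull it back to $H_j$ and translate it to each coset. By \eqref{Compare} this is an $(n,s,Cs)$-coloring of $G$.

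It remains to realize $\infty$. If (2) holds for some $n>0$, it holds for all multiples of $n$. Repeat the construction with tori of all these dimensions, using each for infinitely many $j$. If (2) holds only for $n=0$, take a proper left invariant metric of nonzero dimension. It exists on every countably infinite locally finite group by \cite[Corollary 4.4]{Higes}, and by the first implication its dimension is infinite.
\end{proof}

\begin{Cor}\label{Exponent}
Let $G$ be a countably infinite group.
\begin{enumerate}
\item If $G$ is virtually solvable of finite exponent, then $\Sigma(G)=\{0,\infty\}$.
\item If $G$ is a nilpotent torsion group of infinite exponent, then $\Sigma(G)=\NN\cup\{\infty\}$.
\end{enumerate}
\end{Cor}
\begin{proof}
Virtually solvable torsion groups are locally finite. In (1) the ring $R(G)$ has positive characteristic. In (2) a central series gives $R(G)=\ZZ$.
\end{proof}

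\begin{Cor}\label{Monoids}
The sets $\Sigma(G)$, for countably infinite, locally finite, virtually solvable groups $G$, are exactly the sets $M\cup\{\infty\}$ with $M$ an additive submonoid of $\NN$.
\end{Cor}
\begin{proof}
Direct sums of representations show that the finite values form a submonoid. The group $\bigoplus_\NN\ZZ_2$ realizes $M=\{0\}$. Any other submonoid has finitely many positive generators $d_1,\dots,d_c$. Let
\[G=\prod_{j=1}^c(\QQ/\ZZ)^{d_j}\rtimes(\ZZ_2\wr\ZZ_{d_j}),\]
where the finite groups act by sign changes and cyclic shifts. Use the series with $G_0=\prod(\QQ/\ZZ)^{d_j}$ and $G_1=1$. Then $R(G)$ is a subring of $\prod M_{d_j}(\ZZ)$ that contains twice each matrix unit. So $R(G)\otimes\QQ=\prod M_{d_j}(\QQ)$, and the dimensions of its finite-dimensional modules form $M$.
\end{proof}

\begin{Ex}
Let $G=(\QQ/\ZZ)^2\rtimes\ZZ_3$, with the action given by an integer matrix of order three. Then $R(G)=\ZZ[e^{2\pi i/3}]$, so $\Sigma(G)=\{0,2,4,\dots\}\cup\{\infty\}$.
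\end{Ex}

We finish with groups that are not locally finite. For these we only need a construction.

\begin{Prop}\label{Indicable}
Let $G$ be a countable group with $\asdim G<\infty$. Suppose that a subgroup $H$ of finite index $m$ has a nonzero homomorphism to $\RR$. Then $\Sigma(G)$ meets every set of $m$ consecutive integers that are at least $\asdim G$.
\end{Prop}
\begin{proof}
Inducing the homomorphism gives an affine action $x\mapsto P_gx+c(g)$ of $G$ on $\RR^m$, where the $P_g$ are permutation matrices. After rescaling, there is $h\in H$ with $P_h=1$ and $c(h)_1=1$. For $\lambda\in\RR$, let $\nu_\lambda(g)$ be the sup distance from $\lambda c(g)$ to $\ZZ^m$. This pseudonorm is pulled back from $\TT^m=\RR^m/\ZZ^m$ by an orbit map.

Fix $K\ge1$, put $s_j=(j!)^2$, and take a proper norm $\|\cdot\|$ of dimension $\asdim G$, using Theorem \ref{Known}(3). For $j=2,3,\dots$ make the following choices in order.
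\begin{itemize}
\item Choose a large radius $\rho_j$.
\item Choose $\lambda_{j1},\dots,\lambda_{jK}$, rationally independent together with $1$, and so small that $s_j\nu_{\lambda_{ji}}\le1$ on $B_{\rho_j}$.
\item Let $S_j$ be the closure of the image of $\langle h\rangle$ in $\TT^{mK}$ under $g\mapsto(\lambda_{ji}c(g))_i$. Choose $\rho_j'>\rho_j$ so that the image of $Y_j=\langle h\rangle\cap B_{\rho_j'}$ is $1/j$-dense in $S_j$.
\end{itemize}
Take the radii to grow so fast that the piecewise linear function with $\theta(0)=0$, $\theta(\rho_j)=js_{j-1}$ and $\theta(\rho_j')=js_{j-1}+1$ is concave. For $0\le k\le K$ define the proper norm
\[\|g\|_k=\sup\{\theta(\|g\|),\ s_j\nu_{\lambda_{ji}}(g)\mid j\ge2,\ i\le k\},\]
and let $n_k$ be its asymptotic Assouad-Nagata dimension. Since $\theta(Ct)\le C\theta(t)$ for $C\ge1$, we have $n_0=\asdim G$.

Next, $n_{k+1}\le n_k+m$. Let $s_{j-1}\le s<s_j$. By Theorem \ref{Known}(2), the product $(G,\|\cdot\|_k)\times s_j\TT^m$ has an $(n_k+m,s,Cs)$-coloring with $C\ge1$ independent of $j$. Pull it back by $g\mapsto(g,\lambda_{j,k+1}c(g))$. If $x$ and $xg$ lie on a monochromatic $s$-chain for $\|\cdot\|_{k+1}$, then $\|g\|_k$ and $s_j\nu_{\lambda_{j,k+1}}(g)$ are at most $Cs$. The terms of $\|g\|_{k+1}$ with index $j'<j$ are at most $s$. When $j\ge C$, those with $j'>j$ are at most $1$, because $\theta(\|g\|)\le Cs\le\theta(\rho_{j'})$. So $\|g\|_{k+1}\le Cs$.

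Finally, $n_K\ge K$. On $Y_j$, the metric of $\|\cdot\|_K/s_j$ differs by $O(1/j)$ from the one pulled back from $S_j$. Each $S_j$ projects onto $\TT^K$ under the first coordinates. A subsequence of the $S_j$ converges to a closed subgroup with the same property, which has dimension at least $K$. Now apply Theorem \ref{Known}(4).

The sequence $n_0,\dots,n_K$ thus goes from $\asdim G$ to at least $K$, increasing by at most $m$ at each step. As $K$ was arbitrary, the result follows.
\end{proof}

\begin{Cor}\label{Countable}
Let $G$ be a countably infinite virtually solvable group of finite asymptotic dimension. There is a proper left invariant metric $d$ with
\[\asdim G<\asdim_{AN}(G,d)<\infty\]
if and only if $G$ is not locally finite or $R(G)$ has a nonzero finite-dimensional unital rational representation. If $G$ is nilpotent of infinite exponent, then every integer $n\ge\asdim G$ belongs to $\Sigma(G)$.
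\end{Cor}
\begin{proof}
Theorem \ref{Main} and Corollary \ref{Exponent} cover the locally finite case. Suppose that $G$ is not locally finite, and let $A_i$ be the first factor of \eqref{Series} that is not torsion.

Apply Theorem \ref{Formula} to the ultrapower, without rescaling, of a proper left invariant metric of finite dimension. Its balls are finite, so $\ZZ$-independent elements of $A_i$ are independent in $V(\bA_i)$. Hence $A_i\otimes\QQ$ has finite dimension. The locally finite group $G/G_{i-1}$ acts on it through a finite group. Let $H\le G$ be the kernel of this action.

Modulo $G_i$ and the torsion of $A_i$, the group $H$ is a central extension of a locally finite group by a nontrivial torsion-free group. Its finitely generated subgroups are then center-by-finite, so its commutator subgroup is torsion by Schur's theorem. Thus $H$ has a nonzero homomorphism to $\RR$, and Proposition \ref{Indicable} applies. If $G$ is nilpotent, a central series gives $H=G$ and $m=1$.
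\end{proof}

\begin{Problem}
Is $\Sigma(G)=\{0,\infty\}$ for every countably infinite locally finite group of finite exponent, virtually solvable or not?
\end{Problem}

\end{document}
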